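# Multi-User Beamforming with Per-Antenna Peak and Constant-Envelope Constraints: A Universal Power Gap for the MIMO Broadcast Channel

Claude

*Autonomous unpublished manuscript*

**Abstract** — Power-efficient amplifiers need inputs of limited or constant amplitude, whereas the capacity region of the MIMO broadcast channel is achieved by Gaussian inputs. We bound the extra power that these amplitude constraints require, uniformly over the capacity region and over all signal-to-noise ratios (SNRs). The benchmark is dirty paper coding under per-antenna average power constraints. We show that i) a per-antenna peak constraint costs at most a factor $e$ (4.34 dB) for every channel matrix and any number of users and antennas, and this constant is optimal, ii) constant-envelope (CE) transmission costs a factor independent of the dimensions whenever all antennas have leverage at most $\delta<1/2$, and the threshold $1/2$ is optimal, and iii) for large arrays, CE transmission also costs at most $e+o(1)$. The precoder applies a memoryless monotone map at each antenna and absorbs the resulting distortion into the auxiliary variables of a Marton code.

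**Index Terms** — Broadcast channel, MIMO, constant envelope, peak power, per-antenna, dirty paper coding.

## I. Introduction

Much of the power consumed by a base station is lost in amplifiers that must remain linear over a wide amplitude range. Signals of limited or constant amplitude avoid this loss, but need more radiated power to carry the same rates. Whether the exchange is worthwhile depends on this *power gap*.

For one single-antenna user, Mohammed and Larsson [1] showed that the noise-free signals produced by a CE array fill a doughnut-shaped region. When its hole is negligible, the gap to per-antenna average power is at most $e$. Against a total power constraint in Rayleigh fading, their bound tends to $4e/\pi$ (5.4 dB). The argument reduces the channel to a scalar one and applies the entropy power inequality. With several users no such reduction exists. The distortion caused by limiting one antenna reaches every receiver, and at high SNR even a small distortion destroys the interference cancellation. The natural question is whether the gap stays bounded, for all rate tuples, as the SNR and the number of users grow.

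Earlier work does not answer this question. In [2], interference under CE transmission is shown to vanish when the number of users is fixed and the array grows, and the gap is estimated by simulation. The single-user inner radius is found in [3]. Replica predictions for least-squares precoders appear in [4], and degrees of freedom of phase-only inputs are studied in [5].

For peak constraints, the scalar factor $e$ goes back to Shannon's argument [6], see also [7]. For point-to-point MIMO channels, [8] gives a constant rate gap for invertible matrices, and [9], [10] give bounds that are tight at high SNR. Broadcast channels with a scalar amplitude-limited input are treated in [11]. To our knowledge, no power gap that is uniform in the channel, the dimensions and the SNR was known for the MIMO broadcast channel.

The contributions of this paper are as follows. Here $P$ is the power per antenna, and PAPC denotes the per-antenna average power constraint, whose capacity region is known [12].

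i) For every channel (Theorem 1),
$$\mathcal C_{\rm PAPC}(P/e)\subseteq\mathcal C_{\rm peak}(P)\subseteq\mathcal C_{\rm PAPC}(P).$$
There is no additive loss in rate.

ii) Let $\delta$ be the largest diagonal entry of the projector onto the row space of the channel. If $\delta<1/2$, the CE gap is at most $124(1-\delta)/(1-2\delta)$ (Theorem 2).

iii) If the channel has rank $m$, the CE gap is at most $e/(1-(4m-2)\delta)^2$ whenever $(4m-2)\delta<1$ (Theorem 3).

iv) Neither the constant $e$ nor the threshold $1/2$ can be improved (Theorem 4). For Rayleigh fading with $o(N)$ single-antenna users and $N$ transmit antennas, the worst-case CE gap tends to $e$ against PAPC and to $4e/\pi$ against total power (Corollary 1).

Several tools come from elsewhere. The use of monotone maps and Lemma 5 follow Barthe's proof of the reverse Brascamp–Lieb inequality [13]. For one multi-antenna user at infinite SNR, Theorem 1 amounts to a complex form of Ball's volume bound for zonotopes [14]. The matrices $\Omega_k$ in Lemma 3 are the covariances of the dual uplink [15], [16]. Lemma 7 adapts Gurvits' capacity method [17]. The rank count in Theorem 3 is of the kind used in [18]. The main new step is that, at a stationary point of the weighted sum rate, the distortion can be absorbed by a *monotone* change of the auxiliary variables, which leaves every receiver's estimation error unchanged.

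**Notation:** $X^*$ is the conjugate transpose, $\mathrm j=\sqrt{-1}$, and logarithms are natural. We write $u^l=(u_1,\dots,u_l)$. We identify $\mathbb C$ with $\mathbb R^2$, and $\hat X$ is the real matrix representing the complex matrix $X$. For a column $b\in\mathbb C^d$, $\hat b$ is thus $2d\times2$ and $\hat b^T\hat b=\|b\|^2I_2$.

## II. System Model

A transmitter with $N$ antennas sends independent messages to $K$ users. User $k$ has $M_k$ antennas and receives
$$y_k=H_kx+w_k,\qquad w_k\sim\mathcal{CN}(0,I).$$
The channel is fixed and known to all terminals. The stacked matrix $H$ has rank $m\ge1$. We consider four constraints:

- **CE:** $|x_n|^2=P$ for every antenna and channel use.
- **peak:** $|x_n|^2\le P$ for every antenna and channel use.
- **PAPC:** the average of $|x_n|^2$ is at most $P$ for every $n$.
- **ATPC:** the average of $\|x\|^2$ is at most $NP$.

The corresponding capacity regions $\mathcal C_a(P)$ are nested in this order. They are closed, convex and closed under lowering rates. They increase with $P$, since receivers can add noise. The *power gap* is
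$$P_{\rm gap}^{a,b}=\inf\{\Gamma:\ \mathcal C_b(P)\subseteq\mathcal C_a(\Gamma P)\text{ for all }P>0\}.$$

Let $\mathcal Z=\operatorname{range}(H^*)$ and let $\Pi$ be the orthogonal projector onto $\mathcal Z$. The *leverage* of antenna $n$ is $\Pi_{nn}$, and the leverages sum to $m$. Define
$$\delta=\max_n\Pi_{nn},\qquad \epsilon=\max_{0\ne z\in\mathcal Z}\frac{\|z\|_{(2m-1)}}{\|z\|_1},\qquad \rho=\min_{0\ne z\in\mathcal Z}\frac{\|z\|_1}{\sqrt N\|z\|_2},$$
where $\|z\|_{(i)}$ is the sum of the $i$ largest moduli of the entries of $z$. These numbers do not depend on the path losses of the users.

We use Marton's inner bound [19], [20, Ch. 8] in the following form. Let $(u_1,\dots,u_K,x)$ have a joint law under which $x$ satisfies the peak (or CE) constraint, and $u^K$ has finite variance and finite differential entropy. Put
$$r_k=I(u_k;y_k)-I(u_k;u^{k-1})=h(u_k|u^{k-1})-h(u_k|y_k).\tag{1}$$
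Then the rates $\max(r_k,0)$ are achievable under that constraint. (Users with $r_k\le0$ are deleted, which can only increase the other $r_k$. Continuous alphabets are handled by the usual quantization.)

By convexity, an inclusion of two regions follows from comparing their maximal weighted sum rates for all positive weights. We therefore fix weights, label the users so that $\mu_1\ge\dots\ge\mu_K>0$, and set $\mu_{K+1}=0$.

## III. Dirty Paper Coding at a Stationary Point

Let $s_1,\dots,s_K$ be independent $\mathcal{CN}(0,I_N)$ vectors, stacked into $s$. Let $V=[V_1,\dots,V_K]$ with $V_k\in\mathbb C^{N\times N}$. The Gaussian input $g=Vs$ has antenna powers $P_n(V)=(VV^*)_{nn}$. Define
$$N_k=I+\sum_{i>k}H_kV_iV_i^*H_k^*,\qquad S_k=N_k+H_kV_kV_k^*H_k^*,$$
$$F_k=V_k^*H_k^*S_k^{-1},\qquad C_k=F_kH_k,\qquad E_k=I-C_kV_k\succ0 .$$
Dirty paper coding (DPC) in the order $1,\dots,K$ uses the auxiliary variables
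$$u_k=s_k+\sum_{i<k}C_kV_is_i .$$
We write this as $u=Ls$, where $L$ is block lower triangular with identity diagonal blocks. The estimation error
$$u_k-F_k(H_kg+w_k)=s_k-F_k\Big(H_k\sum_{i\ge k}V_is_i+w_k\Big)\tag{2}$$
is $\mathcal{CN}(0,E_k)$, and (1) equals
$$R_k(V)=\log\det S_k-\log\det N_k=-\log\det E_k .$$
By [12], $\mathcal C_{\rm PAPC}(P)$ is the closed convex hull of the tuples dominated by such rates, taken over all encoding orders and all $V$ with $\max_nP_n(V)\le P$. Let $\Phi(P)$ be the maximum of $\sum_k\mu_kR_k$ over this region. We first recall why one order suffices.

**Lemma 1.** $\Phi(P)=\max\{\sum_k\mu_kR_k(V):\max_nP_n(V)\le P\}$.

*Proof* – Consider DPC in any order, with input $x$, auxiliaries $u$ and rates $R_k$. Dropping the users with index above $l$ from the conditioning in (1) gives
$$\sum_{k\le l}R_k\le h(u^l)-\sum_{k\le l}h(u_k|y_k)\le\sum_{k\le l}I(u_k;y_k|u^{k-1}).$$
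The matrices $Q_k=\operatorname{Cov}(x|u^k)$ decrease from $Q_0=\operatorname{Cov}(x)$ to $Q_K=0$. Choose $V$ with $V_kV_k^*=Q_{k-1}-Q_k$. Then $VV^*=\operatorname{Cov}(x)$ and $I(u_k;y_k|u^{k-1})=R_k(V)$. Multiply by $\mu_l-\mu_{l+1}\ge0$ and sum over $l$. ∎

The next lemma produces a nearly optimal $V$ together with antenna prices $D_n$. The matrix $W$ will be zero for the peak constraint. For the CE constraint it keeps any one antenna from becoming too cheap.

**Lemma 2.** Let $W$ be a symmetric $N\times N$ matrix with nonnegative entries and row sums at most $1-\theta$, where $0<\theta\le1$. For every $\eta>0$ there exist $V$ and $D=\operatorname{diag}(D_n)\succ0$ such that

a) $P_n(V)\le P/\theta$ for all $n$,

b) $\sum_k\mu_kR_k(V)\ge\Phi(P)-\eta$,

c) $V$ is a stationary point of $\sum_k\mu_kR_k(V)-\sum_nD_nP_n(V)$,

d) $D_n\ge\sum_{n'}W_{nn'}D_{n'}$ for all $n$.

*Proof* – The matrix $G=(I-W)^{-1}=\sum_{i\ge0}W^i$ is symmetric, is entrywise at least $I$, and has row sums at most $1/\theta$. Put $q_n(V)=\sum_{n'}G_{nn'}P_{n'}(V)$ and $\eta'=\eta\theta/(NP)$. Let $V$ maximize
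$$\sum_k\mu_kR_k(V)-\eta'\sum_nq_n(V)$$
over the compact set $\{\max_nq_n(V)\le P/\theta\}$. Since $P_n\le q_n$, a) holds. The maximizer in Lemma 1 is feasible, which gives b).

Every active constraint strictly decreases in the direction $-V$, so Lagrange multipliers exist. Hence $V$ is stationary for $\sum_k\mu_kR_k-\sum_nd_nq_n$ with some $d_n\ge\eta'$. Taking $(D_n)_n=Gd$ gives c) and d). ∎

Let $\Lambda=\operatorname{diag}(\mu_1I_N,\dots,\mu_KI_N)$, let $C$ be the stack of the $C_k$, and put
$$B=\Lambda^{-1/2}V^*D^{1/2}.$$

**Lemma 3.** If $D\succ0$ and c) holds, then
$$C=L\Lambda^{-1}V^*D,\qquad B^*B\prec I,\qquad \operatorname{range}(DV)\subseteq\mathcal Z .$$

*Proof* – Differentiating with respect to $V_k$ gives
$$DV_k=\mu_kH_k^*S_k^{-1}H_kV_k-\sum_{i<k}\mu_iH_i^*(N_i^{-1}-S_i^{-1})H_iV_k .$$
This proves the third claim. By the matrix inversion lemma, $N_i^{-1}-S_i^{-1}=F_i^*E_i^{-1}F_i$. The equation therefore reads
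$$\Omega_kV_k=\mu_kC_k^*,\qquad \Omega_k=D+\sum_{i<k}\mu_iC_i^*E_i^{-1}C_i\succ0 .$$
It follows that $\Omega_k^{-1}C_k^*=V_k/\mu_k$ and $E_k/\mu_k+C_k\Omega_k^{-1}C_k^*=I/\mu_k$. A second use of the inversion lemma yields $\Omega_{k+1}^{-1}=\Omega_k^{-1}-V_kV_k^*/\mu_k$. Thus
$$\Omega_k^{-1}=D^{-1}-\sum_{i<k}V_iV_i^*/\mu_i,\qquad k=1,\dots,K+1 .$$
For $k=K+1$ this gives $B^*B=I-D^{1/2}\Omega_{K+1}^{-1}D^{1/2}\prec I$. For $k\le K$ it gives
$$\mu_k^{-1}V_k^*D=C_k\Omega_k^{-1}D=C_k-\sum_{i<k}(C_kV_i)\,\mu_i^{-1}V_i^*D,$$
which is the $k$-th block row of the first claim. ∎

## IV. The Proposed Precoder

Fix $V$ and $D$ as in Lemma 2, and write $P_n=P_n(V)$. Call a bounded map $T:\mathbb C\to\mathbb C$ *admissible* if

- it is monotone, that is, $\operatorname{Re}[(T(z)-T(z'))^*(z-z')]\ge0$ for all $z,z'$, and
- outside at most one point, it is $C^1$ with symmetric Jacobian.

The Jacobian is then positive semidefinite. Let $T_1,\dots,T_N$ be admissible and uniformly bounded. They may depend on a random variable $\omega$ that is independent of $s$ and the noise, and is known only to the transmitter. The precoder transmits $x$ and uses the auxiliaries $u'$, where
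$$x_n=T_n(g_n),\qquad u'=u+C(x-g).\tag{3}$$

Let $J_n$ be the $2\times2$ Jacobian of $T_n$ at $g_n$. Let $b_n$ be the $n$-th column of $B$, and let $b_{n,l}$ consist of its first $l$ blocks. The matrix $Y_l=I-\sum_nb_{n,l}b_{n,l}^*$ is a principal submatrix of $I-BB^*$, so it is positive definite by Lemma 3. Define
$$\mathcal J_l=\hat Y_l+\sum_n\hat b_{n,l}J_n\hat b_{n,l}^T .$$
If $P_n=0$ then $b_n=0$. Such antennas send a constant that meets the constraint, and are left out of all sums over $n$ involving $b_n$.

**Lemma 4.** The rates (1) of the pair $(u',x)$ satisfy
$$\sum_k\mu_kr_k\ge\sum_k\mu_kR_k(V)+\sum_{l=1}^K(\mu_l-\mu_{l+1})\,\mathbb E\log\det\mathcal J_l .$$

*Proof* – Since $C_k=F_kH_k$, the distortion cancels in the estimation error:
$$u_k'-F_ky_k=u_k-F_k(H_kg+w_k).$$
By (2), $h(u_k'|y_k)\le\log\det(\pi eE_k)=h(s_k)-R_k(V)$.

By Lemma 3, $u'=Ls'$ with $s'=s+\Lambda^{-1}V^*D(x-g)$. The triangular form of $L$ gives $h(u'^{\,l})=h(s'^{\,l})$. Summation by parts now yields
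$$\sum_k\mu_kr_k\ge\sum_k\mu_kR_k(V)+\sum_l(\mu_l-\mu_{l+1})\big[h(s'^{\,l})-h(s^l)\big].\tag{4}$$

Put $\sigma=\Lambda^{1/2}s$ and $\sigma'=\Lambda^{1/2}s'$. Then $g_n=b_n^*\sigma/\sqrt{D_n}$ and
$$\sigma'=(I-BB^*)\sigma+\sum_n\sqrt{D_n}\,b_n\,T_n\big(b_n^*\sigma/\sqrt{D_n}\big).$$
Fix $\omega$ and $s_{l+1},\dots,s_K$, and consider the map $\sigma^l\mapsto\sigma'^{\,l}$. For two arguments, with differences denoted by $\Delta$,
$$\operatorname{Re}\big[(\Delta\sigma^l)^*\Delta\sigma'^{\,l}\big]=(\Delta\sigma^l)^*Y_l\,\Delta\sigma^l+\sum_nD_n\operatorname{Re}\big[(\Delta g_n)^*\Delta x_n\big]>0 .$$
So the map is injective. Outside a finite union of proper affine subspaces it is $C^1$, with Jacobian $\mathcal J_l\succeq\hat Y_l\succ0$. The change of variables formula gives
$$h(\sigma'^{\,l})\ge h(\sigma'^{\,l}\,|\,\omega,s_{l+1},\dots,s_K)=h(\sigma^l)+\mathbb E\log\det\mathcal J_l .$$
All terms are finite, because $\log\det\mathcal J_l$ is bounded below and $\sigma'$ has finite variance. Since $h(\sigma'^{\,l})-h(\sigma^l)=h(s'^{\,l})-h(s^l)$, the claim follows from (4). ∎

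It remains to choose the maps $T_n$ so that $\mathbb E\log\det\mathcal J_l\ge0$ for all $l$.

## V. The Power Gap under a Peak Constraint

**Lemma 5.** Let $a_n\in\mathbb C^d$ and $Y=I-\sum_na_na_n^*\succeq0$. For positive definite real $2\times2$ matrices $J_n$,
$$\log\det\Big(\hat Y+\sum_n\hat a_nJ_n\hat a_n^T\Big)\ge\sum_n\|a_n\|^2\log\det J_n .$$

*Proof* – Let $U=[\hat a_1,\dots,\hat a_N,\hat Y^{1/2}]$ and $J=\operatorname{diag}(J_1,\dots,J_N,I)$, so that $UU^T=I$. For a unit vector $v$, the vector $U^Tv$ also has unit length. Jensen's inequality gives $\log(v^TUJU^Tv)\ge v^TU(\log J)U^Tv$. Sum this over an orthonormal eigenbasis of $UJU^T$, and use $\hat a_n^T\hat a_n=\|a_n\|^2I_2$. ∎

**Theorem 1.** *For all $K$, $N$, $H_1,\dots,H_K$ and $P>0$,*
$$\mathcal C_{\rm PAPC}(P)\subseteq\mathcal C_{\rm peak}(eP).$$

*Proof* – Apply Lemma 2 with $W=0$ and $\theta=1$, and take
$$T_n(z)=\sqrt{eP\big(1-e^{-|z|^2/P_n}\big)}\;\frac z{|z|},\qquad T_n(0)=0 .$$
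This map is the gradient of a smooth convex radial function, so it is admissible. It satisfies $|T_n|^2\le eP$. A radial map with profile $t(r)$ has Jacobian determinant $(t^2)'/(2r)$. Hence
$$\det J_n=\frac{eP}{P_n}\,e^{-|g_n|^2/P_n},\qquad \mathbb E\log\det J_n=\log\frac P{P_n}\ge0 .$$
By Lemma 5, $\mathbb E\log\det\mathcal J_l\ge0$ for every $l$. By Lemma 4 and Marton's bound, $\mathcal C_{\rm peak}(eP)$ contains a tuple with weighted sum at least $\Phi(P)-\eta$. Since $\eta$ and the weights are arbitrary, the inclusion follows. ∎

Replacing $V$ by $V/\sqrt e$ lowers $R_k(V)$ by at most $M_k$ nats. So Theorem 1 also determines the peak-limited capacity region to within $\log_2e\approx1.44$ bits per receive antenna, for every channel.

## VI. The Power Gap under a Constant-Envelope Constraint

A map into a circle has a Jacobian of rank at most one, so Lemma 5 no longer applies. Each antenna now supplies one real dimension, and must not be asked to carry more than half of a complex one. We first show that this can be arranged.

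**Lemma 6.** Let $\delta<1/2$. Put $W_{nn}=0$ and $W_{nn'}=|\Pi_{nn'}|^2/(1-\delta)^2$ for $n'\ne n$. Then Lemma 2 applies with $\theta=(1-2\delta)/(1-\delta)$, and the resulting matrix $B$ has $\|b_n\|^2\le1/2$ for all $n$.

*Proof* – We have $\sum_{n'\ne n}|\Pi_{nn'}|^2=\Pi_{nn}-\Pi_{nn}^2\le\delta(1-\delta)$. So the row sums of $W$ are at most $\delta/(1-\delta)=1-\theta$.

By Lemma 3, $B^*B\preceq I$ and its range lies in $D^{-1/2}\mathcal Z$. It is therefore dominated by the projector onto that subspace, and
$$\|b_n\|^2\le\max_{0\ne z\in\mathcal Z}\frac{|z_n|^2/D_n}{\sum_{n'}|z_{n'}|^2/D_{n'}} .\tag{5}$$
For $z\in\mathcal Z$ we have $(1-\Pi_{nn})z_n=\sum_{n'\ne n}\Pi_{nn'}z_{n'}$. The Cauchy–Schwarz inequality and Lemma 2 d) give
$$|z_n|^2\le\Big(\sum_{n'}W_{nn'}D_{n'}\Big)\sum_{n'\ne n}\frac{|z_{n'}|^2}{D_{n'}}\le D_n\sum_{n'\ne n}\frac{|z_{n'}|^2}{D_{n'}} .$$
So the ratio in (5) is at most $1/2$. ∎

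The next lemma replaces Lemma 5 for random rank-one Jacobians. It is proved in Appendix A.

**Lemma 7.** Let $a_n\in\mathbb C^d$, $Y=I-\sum_na_na_n^*\succ0$ and $\tau_n=\|a_n\|^2\le1/2$. Let $v_n\in\mathbb R^2$ be independent random vectors with $\mathbb E\log^+\|v_n\|<\infty$. Suppose that $\mathbb E\log(c^Tv_n)^2\ge\gamma_n>-\infty$ for every unit vector $c\in\mathbb R^2$. Then
$$\mathbb E\log\det\Big(\hat Y+\sum_n\hat a_nv_nv_n^T\hat a_n^T\Big)\ge\sum_n2\tau_n(\gamma_n-\log2).$$

**Theorem 2.** *If $\delta<1/2$, then for every $P>0$,*
$$\mathcal C_{\rm PAPC}(P)\subseteq\mathcal C_{\rm CE}\Big(124\,\frac{1-\delta}{1-2\delta}\,P\Big).$$

*Proof* – Take $V$, $D$ and $\theta$ from Lemma 6, and put $P'=124P/\theta$. Then $P'\ge124P_n$ for all $n$. Let $\omega_1,\dots,\omega_N$ be independent uniform angles, and define
$$T_n(z)=\sqrt{P'}\,\frac{\zeta}{|\zeta|},\qquad \zeta=\frac z{\sqrt{P_n}}+e^{\mathrm j\omega_n},$$
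with $\zeta/|\zeta|=1$ at $\zeta=0$. This map has constant envelope. It is a subgradient of a positive multiple of the convex function $|\zeta|$, so it is admissible.

Put $\xi_n=g_n/\sqrt{P_n}\sim\mathcal{CN}(0,1)$ and $\zeta_n=\xi_n+e^{\mathrm j\omega_n}$. Then $J_n=v_nv_n^T$, where
$$v_n=(P'/P_n)^{1/4}\,|\zeta_n|^{-3/2}\,\mathrm j\zeta_n$$
is viewed as a vector in $\mathbb R^2$.

Condition on $s$. The $v_n$ are then independent. For a unit vector $c$, the inner product of $c$ with $\mathrm j\zeta_n$ has the form $\beta+\cos(\omega_n+\phi)$ with real constants $\beta,\phi$. Jensen's formula gives
$$\mathbb E_\omega\log|\beta+\cos(\omega_n+\phi)|\ge-\log2,\qquad \mathbb E_\omega\log|\zeta_n|=\log^+|\xi_n| .$$
So Lemma 7 applies with $a_n=b_{n,l}$ and
$$\gamma_n=\tfrac12\log(P'/P_n)-2\log2-3\log^+|\xi_n| .$$
Now average over $s$. Since $\mathbb E\log^+|\xi_n|^2=\int_1^\infty t^{-1}e^{-t}\,dt<0.22$ and $64e^{0.66}<124$,
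$$\mathbb E\log\det\mathcal J_l\ge\sum_n\|b_{n,l}\|^2\log\frac{P'}{64e^{0.66}P_n}\ge0 .$$
Lemma 4 and Marton's bound finish the proof, as in Theorem 1. ∎

## VII. The Set of Noise-Free Received Signals

The constant in Theorem 2 is large, but it holds up to the threshold $1/2$ in every dimension. For arrays that are large compared with $m$, the constant $e$ is recovered from the geometry of
$$\mathcal M(H)=\{Hx:\ |x_1|=\dots=|x_N|=1\},$$
the multi-user counterpart of the doughnut.

**Theorem 3.** *Suppose $\epsilon<1/2$, and let $t\in\mathbb C^N$ satisfy $\|t\|_\infty\le1-2\epsilon$. Then every local minimum of $\|Hx-Ht\|^2$ over $|x_1|=\dots=|x_N|=1$ has value zero. In particular $Ht\in\mathcal M(H)$, and*
$$P_{\rm gap}^{\rm CE,PAPC}\le\frac e{(1-2\epsilon)^2}.$$
*For every channel, $\epsilon\le\min\{(2m-1)\delta,\ \rho^{-1}\sqrt{2m/N}\}$.*

*Proof* – Let $x$ be a local minimum, and suppose $r=H(x-t)\ne0$. Put $z=H^*r\in\mathcal Z$. Perturb $x_n$ to $x_ne^{\mathrm j\phi_n}$ with $\phi\in\mathbb R^N$. The first-order condition says that $d_n=z_n^*x_n$ is real, so $d_n=\pm|z_n|$. The second-order condition is
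$$\|H\operatorname{diag}(x)\phi\|^2\ge\sum_nd_n\phi_n^2\qquad\text{for all }\phi\in\mathbb R^N.\tag{6}$$

The real-linear map $\phi\mapsto H\operatorname{diag}(x)\phi$ takes values in $\operatorname{range}(H)$. Also, $r^*H\operatorname{diag}(x)\phi=\sum_nd_n\phi_n$ is always real. So the map has real rank at most $2m-1$. If $2m$ of the $d_n$ were positive, some nonzero $\phi$ supported on these indices would lie in its kernel, contradicting (6). Hence at most $2m-1$ of them are positive, and $\sum_nd_n\le-(1-2\epsilon)\|z\|_1$. It follows that
$$\|r\|^2=\sum_nd_n-\operatorname{Re}(z^*t)\le-(1-2\epsilon)\|z\|_1+\|t\|_\infty\|z\|_1\le0,$$
a contradiction.

Every peak-limited codeword of power $(1-2\epsilon)^2P$ can therefore be replaced, symbol by symbol, by a CE codeword of power $P$ with the same noise-free outputs. Theorem 1 gives the bound on the gap.

Finally, $z\in\mathcal Z$ satisfies $\|z\|_\infty^2\le\delta\|z\|_2^2\le\delta\|z\|_\infty\|z\|_1$, which gives the first bound on $\epsilon$. The second follows from $\|z\|_{(2m-1)}\le\sqrt{2m}\,\|z\|_2$. ∎

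In [1] and [2], most local minima of this objective were observed to be small for large arrays. Theorem 3 gives a condition under which all of them vanish.

## VIII. Power Gap Comparison

### A. Lower Bounds

**Theorem 4.**

*a) If some user has a single antenna and a nonzero channel, then $P_{\rm gap}^{\rm peak,PAPC}=e$ and $P_{\rm gap}^{\rm CE,PAPC}\ge e$.*

*b) If $N<2m$, then $P_{\rm gap}^{\rm CE,PAPC}=\infty$. For every $\delta_0>1/2$, this occurs for some channel with $\delta\le\delta_0$.*

*Proof* – a) Let $\mathbf h$ be that user's channel. Under PAPC it can receive the rate $\log(1+P\|\mathbf h\|_1^2)$. With peak power $\Gamma P$, its noise-free signal lies in the disc of radius $A=\sqrt{\Gamma P}\,\|\mathbf h\|_1$.

Consider the density $Z_A^{-1}\exp(-A\max(|z|-1,0)^2)$ on $\mathbb C$. Its normalizing constant $Z_A$ tends to $\pi$ as $A\to\infty$. Nonnegativity of relative entropy gives $h(y/A)\le\log Z_A+1/A$. The rate is therefore at most
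$$\log(A^2/e)+o(1).\tag{7}$$
Letting $P\to\infty$ forces $\Gamma\ge e$. Theorem 1 gives the reverse inequality for the peak constraint.

b) The CE input set can be partitioned into $O(P^{N/2})$ cells of diameter at most one. Given the cell, the mutual information between $x$ and all the outputs is $O(1)$. So the CE sum rate is at most $\frac N2\log P+O(1)$. Under PAPC, zero-forcing to $m$ linearly independent receive antennas achieves $m\log P+O(1)$. No fixed power factor closes this difference. If $H$ consists of $m$ rows of the $N$-point Fourier matrix, then $\delta=m/N$, which can be any rational number in $(1/2,1]$. ∎

### B. Comparison with a Total Power Constraint

We use a Kashin representation, as in [21]. For $x\in\mathbb C^N$, the functional $z\mapsto x^*z$ on $(\mathcal Z,\|\cdot\|_1)$ has norm at most $\|x\|_2/(\rho\sqrt N)$. By the Hahn–Banach theorem, there is an $x'$ with $Hx'=Hx$ and $\|x'\|_\infty\le\|x\|_2/(\rho\sqrt N)$. Applying this to every symbol of an ATPC code gives $\mathcal C_{\rm ATPC}(P)\subseteq\mathcal C_{\rm PAPC}(P/\rho^2)$. Hence
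$$P_{\rm gap}^{a,\rm ATPC}\le\rho^{-2}\,P_{\rm gap}^{a,\rm PAPC},\qquad a\in\{\text{peak},\text{CE}\}.\tag{8}$$

**Corollary 1.** *Let $H=\Sigma G$, where $G$ is $M\times N$ with i.i.d. $\mathcal{CN}(0,1)$ entries and $\Sigma$ is any invertible matrix, modeling path losses and receive correlation. Let $N\to\infty$ with $M/N\to\alpha<1$. The following hold with probability tending to one.*

*a) If $\alpha>1/2$, the CE gap is infinite.*

*b) If $\alpha<1/2$, then $P_{\rm gap}^{\rm CE,PAPC}\le124\frac{1-\alpha}{1-2\alpha}+o(1)$. The gap to ATPC exceeds this bound by at most an absolute factor.*

*c) If $\alpha=0$, then $P_{\rm gap}^{\rm CE,PAPC}\le e+o(1)$ and $P_{\rm gap}^{\rm CE,ATPC}\le4e/\pi+o(1)$. With single-antenna users, both hold with equality.*

The proof is in Appendix B. Part c) shows that the single-user bound of 5.4 dB in [1] remains valid, and is the exact worst case, for any $o(N)$ users. It holds simultaneously for all rate tuples and all SNRs.

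### C. Frequency-Selective Channels

With a cyclic prefix, a block of $T$ samples of a multipath channel is one use of the model of Section II, with $NT$ inputs and $M_kT$ outputs at user $k$. Time-sharing over cyclic shifts shows that PAPC on these $NT$ inputs is equivalent to PAPC on the $N$ antennas. The constants in Theorems 1 and 2 do not depend on the dimensions. Both theorems therefore hold for the time-domain samples of a multi-user MIMO-OFDM system with any number of subcarriers. In Theorem 2, the leverage of an antenna becomes its average leverage over the subcarriers.

## IX. Conclusions and Future Work

A per-antenna peak constraint never costs more than 4.34 dB on the Gaussian MIMO broadcast channel, and no smaller constant is valid. A CE constraint has a bounded cost when the leverages stay below one half, and its cost falls to the same 4.34 dB for large arrays.

The constant 124 is not claimed to be sharp, and the case $\delta=1/2$ is not covered. We do not know whether the CE gap tends to $e$ as $\delta\to0$ uniformly in the rank. The results concern discrete-time signals, perfect channel knowledge and random codes. Continuous-time envelopes and low-complexity codes remain to be studied.

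## Appendix A: Proof of Lemma 7

Discard the indices with $\tau_n=0$. For a polynomial $p$ in $\lambda=(\lambda_n)_n$ with nonnegative coefficients, define
$$\operatorname{cap}(p)=\inf_{\lambda>0}\Big[\log p(\lambda)-\sum_n2\tau_n\log\lambda_n\Big].$$
Write $p=\sum_i\kappa_i\lambda^{\nu_i}$ with $\kappa_i>0$, where exponent vectors may repeat. Then $\log p(\lambda)=\max_\pi\sum_i\pi_i\log(\kappa_i\lambda^{\nu_i}/\pi_i)$, the maximum being over probability vectors. The minimax theorem gives
$$\operatorname{cap}(p)=\max\Big\{\sum_i\pi_i\log\frac{\kappa_i}{\pi_i}:\ \sum_i\pi_i\nu_i=(2\tau_n)_n\Big\},\tag{9}$$
with the value $-\infty$ if no $\pi$ is feasible.

Define
$$p_n(\lambda)=\det\Big(\hat Y+\sum_{i\le n}\lambda_i\hat a_iv_iv_i^T\hat a_i^T+\sum_{i>n}\lambda_i\hat a_i\hat a_i^T\Big),\qquad n=0,\dots,N.$$
By the Cauchy–Binet formula, these polynomials have nonnegative coefficients. Lemma 5 with $J_i=\lambda_iI$ gives $\operatorname{cap}(p_0)\ge0$. Also $\log p_N(1,\dots,1)\ge\operatorname{cap}(p_N)$. It therefore suffices to show, for fixed $v_1,\dots,v_{n-1}$ with $\operatorname{cap}(p_{n-1})>-\infty$, that
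$$\mathbb E_{v_n}\operatorname{cap}(p_n)\ge\operatorname{cap}(p_{n-1})+2\tau_n(\gamma_n-\log2).\tag{10}$$
The expectations exist because $\operatorname{cap}(p_n)\le\log p_n(1,\dots,1)$, which is integrable.

Let $X\succ0$ be the matrix in the definition of $p_n$ with its $n$-th term removed. Put $Q=\hat a_n^TX^{-1}\hat a_n$, $t=\operatorname{tr}Q>0$ and $\tau=\tau_n$. The quantities $X$, $Q$ and $t$ depend only on the $\lambda_i$ with $i\ne n$. We have
$$p_{n-1}=\det X\cdot\det(I_2+\lambda_nQ)\le\det X\cdot(1+\lambda_nt/2)^2,\qquad p_n=\det X\cdot(1+\lambda_nv_n^TQv_n).$$
We compare both with the polynomial $\tilde p=\det X\cdot(1+\lambda_nt)$.

*Step 1: from $p_{n-1}$ to $\tilde p$.* For $0<\tau\le1/2$, with $0^0=1$,
$$\inf_{y>0}\frac{1+yt}{y^{2\tau}}=\frac{(t/2\tau)^{2\tau}}{(1-2\tau)^{1-2\tau}},\qquad \inf_{y>0}\frac{(1+yt/2)^2}{y^{2\tau}}=\frac{(t/2\tau)^{2\tau}}{(1-\tau)^{2-2\tau}} .$$
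Minimizing first over $\lambda_n$ gives $\operatorname{cap}(\tilde p)\ge\operatorname{cap}(p_{n-1})-\psi(\tau)$, where
$$\psi(\tau)=(1-2\tau)\log(1-2\tau)-(2-2\tau)\log(1-\tau).$$
The function $\psi$ is convex on $[0,1/2]$, with $\psi(0)=0$ and $\psi(1/2)=\log2$. Hence
$$\operatorname{cap}(\tilde p)\ge\operatorname{cap}(p_{n-1})-2\tau\log2.\tag{11}$$

*Step 2: from $\tilde p$ to $p_n$.* Write $X$ as a sum of real rank-one matrices, each multiplied by $1$ or by one of the $\lambda_i$ with $i\ne n$. The Cauchy–Binet formula gives
$$p_n=\det X+\lambda_n\sum_S\lambda^{\nu_S}(c_S^Tv_n)^2 .$$
Here $S$ ranges over the sets of $2d-1$ of these rank-one terms, the monomials $\lambda^{\nu_S}$ do not contain $\lambda_n$, and the vectors $c_S\in\mathbb R^2$ do not depend on $v_n$. Adding the coefficients of $\lambda_n$ for the two coordinate vectors in place of $v_n$ shows that
$$\tilde p=\det X+\lambda_n\sum_S\lambda^{\nu_S}\|c_S\|^2 .$$

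Omit the terms with $c_S=0$, and let $\pi$ attain the maximum in (9) for $\tilde p$. This $\pi$ does not depend on $v_n$. The constraint on the exponent of $\lambda_n$ forces $\sum_S\pi_S=2\tau$. Almost surely all $c_S^Tv_n$ are nonzero, and the same $\pi$ is feasible for $p_n$. Therefore
$$\operatorname{cap}(p_n)\ge\operatorname{cap}(\tilde p)+\sum_S\pi_S\log\frac{(c_S^Tv_n)^2}{\|c_S\|^2}.$$
The last sum has expectation at least $2\tau\gamma_n$. Together with (11), this proves (10). ∎

## Appendix B: Proof of Corollary 1

Almost surely $m=M$ and $\mathcal Z=\operatorname{range}(G^*)$. Part a) is then Theorem 4 b).

By unitary invariance, $\Pi_{nn}$ has the law of $\sum_{i\le M}|\xi_i|^2/\sum_{i\le N}|\xi_i|^2$ with i.i.d. $\mathcal{CN}(0,1)$ variables $\xi_i$. For fixed $t>0$, this exceeds $\alpha+t$ with probability exponentially small in $N$. A union bound gives $\delta\le\alpha+o(1)$, and Theorem 2 gives the first claim of b).

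We bound $\rho$ by the standard net arguments behind the theorems of Kashin and Milman [22]. With probability tending to one, $\|G\|\le3\sqrt N$. On this event, $\|G^*v\|_1/N$ and $\|G^*v\|_2/\sqrt N$ are $3$-Lipschitz in $v$. For $0<t<1$, the unit sphere of $\mathbb C^M$ has a $t$-net with at most $(3/t)^{2M}$ points. For each fixed unit vector $v$, $G^*v\sim\mathcal{CN}(0,I_N)$.

Suppose $M\le N/2$. The $\ell_1$ ball of radius $R$ in $\mathbb C^N$ has volume $(2\pi)^NR^{2N}/(2N)!$, and the Gaussian density is at most $\pi^{-N}$. Hence
$$\operatorname{Prob}(\|G^*v\|_1\le4tN)\le(8e^2t^2)^N .$$
The union bound over the net is at most $(24e^2t)^N$, which tends to zero for $t=1/200$. Then $\|G^*v\|_1\ge tN$ on the whole sphere, and so $\rho\ge1/600$. With (8), this completes b).

Suppose $M=o(N)$. For fixed $t$ the net has $e^{o(N)}$ points. At each point, $\|G^*v\|_1/N$ and $\|G^*v\|_2/\sqrt N$ lie within $t$ of $\sqrt\pi/2$ and $1$, respectively, except with probability exponentially small in $N$. Thus
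$$\frac{\|z\|_1}{\sqrt N\|z\|_2}\to\frac{\sqrt\pi}2\tag{12}$$
in probability, uniformly over nonzero $z\in\mathcal Z$. In particular $\rho^2\to\pi/4$, and $\epsilon\le\rho^{-1}\sqrt{2M/N}\to0$. Theorem 3 and (8) give the upper bounds in c).

For single-antenna users, Theorem 4 a) gives the matching lower bound against PAPC. Under ATPC, a user with channel $\mathbf h$ can receive the rate $\log(1+NP\|\mathbf h\|_2^2)$. Comparing this with (7) shows that the gap is at least $eN\|\mathbf h\|_2^2/\|\mathbf h\|_1^2$, which tends to $4e/\pi$ by (12). ∎
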